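\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title[A sign-changing obstacle problem and corner scattering]{On a sign-changing obstacle problem in three dimensions and its application to scattering from Lipschitz corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the free boundary problem $\Delta u=f\chi_G$, $u=0$ outside $G$, at a point of a Lipschitz boundary in $\R^3$ where $f$ has a simple zero. This is the model problem posed by Salo and Shahgholian for a non-scattering medium whose boundary meets the nodal set of the incident wave. We prove that every blow-up is a half-space solution and that the blow-up is unique. If $f\in C^{1,\alpha}$ and the boundary is not tangent to the zero set of $f$, it is $C^{1,\beta}$ near the point. Consequently, a Lipschitz corner of arbitrary shape with a nonzero contrast scatters every incident wave whose value or gradient is nonzero at the corner. The blow-ups are classified by an eigenvalue count on the sphere combined with Courant's nodal domain theorem.
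\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}

This paper concerns the shape of a penetrable medium near a point where it fails to scatter an incident wave that vanishes there. We state the results in this subsection and prove them in Sections \ref{sec:2}--\ref{sec:4}. We first fix the geometric notation.

Write $x=(x_1,x_2,x_3)\in\R^3$ and $\Pi=\{x_1=0\}$. The open ball with center $z$ and radius $r$ is $B_r(z)$, and $B_r=B_r(0)$. The supremum norm on a set $B$ is $\|\cdot\|_B$. Throughout, $L\geq1$ and $\alpha\in(0,1)$ are fixed.

\begin{defn}
An open set $G\subset\R^3$ is an \emph{$L$-epigraph} if $G=\{y_3>g(y_1,y_2)\}$ in some orthonormal coordinates, with $g$ an $L$-Lipschitz function on $\R^2$. A triple $(u,G,f)$ is a \emph{solution} in a ball $B$ if $G$ is an $L$-epigraph, the functions $u\in H^1(B)\cap L^\infty(B)$ and $f\in L^\infty(B)$ are real-valued, and
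\begin{equation}\label{eq:fb}
\Delta u=f\chi_G\quad\mbox{in }B,\qquad u=0\quad\mbox{in }B\setminus G.
\end{equation}
A solution in $\R^3$ is a solution in every ball.
\end{defn}

Near a boundary point, every Lipschitz domain coincides with an $L$-epigraph for some $L$. A solution belongs to $W^{2,p}_{\rm loc}$ for all $p<\infty$, hence to $C^{1,\alpha}_{\rm loc}$, and $u=\nabla u=0$ in $B\setminus G$.

To a half-space $H=\{x\cdot\nu>s\}$, $|\nu|=1$, we attach the \emph{half-space solution}
\begin{equation}\label{eq:PH}
P_H(x)=t_+^2\Big(\frac{x_1}{2}-\frac{\nu_1t}{3}\Big),\qquad t=x\cdot\nu-s.
\end{equation}
It satisfies $\Delta P_H=x_1\chi_H$. We call $H$ \emph{transversal} if $|\nu_1|<1$, and \emph{$\kappa$-transversal} if $|\nu_1|\le1-\kappa$.

The first theorem says that there are no other global solutions of cubic growth through the origin. It is proved in Section \ref{sec:2}.

\begin{thm}\label{thm:global}
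Let $(U,G,x_1)$ be a solution in $\R^3$ with $0\in\partial G$ and $|U(x)|\le C|x|^3$. Then $G$ is a half-space and $U=P_G$.
\end{thm}

The second theorem is local. It is proved in Section \ref{sec:4}.

\begin{thm}\label{thm:reg}
Let $(u,G,f)$ be a solution in $B_1$ with $0\in\partial G$ and
\begin{equation}\label{eq:f}
|f(x)-x_1|\le C|x|^{1+\alpha}.
\end{equation}
\begin{itemize}
\item[(a)] There is a half-space $H$ with $0\in\partial H$ such that $r^{-3}u(r\,\cdot)\to P_H$ in $C^1_{\rm loc}(\R^3)$ as $r\to0$. The graph $\partial G$ is differentiable at $0$, with tangent plane $\partial H$.
\item[(b)] If $\partial H\ne\Pi$, then $|u-P_H|\le C|x|^{3+\alpha}$. If in addition $f\in C^{1,\alpha}(B_1)$, then $\partial G$ is of class $C^{1,\beta}$ near $0$, with $\beta=\alpha/15$.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:open}
Salo and Shahgholian \cite[Section 1.4]{SS25} asked three questions about \eqref{eq:fb} with $f=x_1$ and a Lipschitz boundary, in the plane and in higher dimensions. Is the blow-up unique? Is the boundary $C^1$? Is a $C^1$ boundary more regular? They also asked for a classification of blow-ups in dimensions $n\ge3$, where their results exclude edges but not vertices.

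For this model problem in $\R^3$, Theorem \ref{thm:global} gives the classification and Theorem \ref{thm:reg}(a) answers the first question. Theorem \ref{thm:reg}(b) gives $C^{1,\beta}$ regularity at every non-tangential point. The planar statements follow by adding a dummy variable.
\end{rem}

\begin{rem}
No convexity, flatness or sign condition is imposed. On the other hand, when $\partial H=\Pi$ we obtain differentiability at $0$ but do not decide whether $\partial G$ is $C^1$ nearby. We do not treat regularity beyond $C^{1,\beta}$, zeros of order at least two, or dimensions $n\geq4$.
\end{rem}

We now turn to scattering. Let $D\subset\R^3$ be a bounded Lipschitz domain with $\R^3\setminus\overline D$ connected. Let $q\in L^\infty(\R^3)$ satisfy $\Im q\ge0$ and $q=1$ outside $D$. Given $k>0$ and an entire solution $u^i$ of $(\Delta+k^2)u^i=0$, the total wave $u^t=u^i+u^s$ is determined by
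\begin{equation}\label{eq:sca}
\begin{cases}
\Delta u^t+k^2qu^t=0\quad\mbox{in }\R^3,\\
\lim_{r\to\infty}r(\partial_ru^s-\mathrm iku^s)=0,\quad r=|x|.
\end{cases}
\end{equation}
The far-field pattern $u^\infty$ is defined by $u^s(x)=|x|^{-1}e^{\mathrm ik|x|}u^\infty(x/|x|)+\mathcal O(|x|^{-2})$; see \cite{CK}.

\begin{defn}
A point $x_0\in\partial D$ is a \emph{jump point} of $(D;q)$ if, near $x_0$, $q|_D$ is the restriction of a $C^\alpha$ function whose value at $x_0$ is not $1$. It is a \emph{Lipschitz corner} if moreover the graph $\partial D$ is not differentiable at $x_0$.
\end{defn}

A Lipschitz corner may be convex, re-entrant or saddle-shaped, and it need not have a tangent cone.

\begin{cor}\label{cor:scatter}
Let $x_0$ be a jump point of $(D;q)$, and suppose that
\begin{equation}\label{eq:adm}
|u^i(x_0)|+|\nabla u^i(x_0)|\neq0 .
\end{equation}
If $x_0$ is a Lipschitz corner, then $u^\infty\not\equiv0$.

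Suppose instead that $u^\infty\equiv0$ and $u^i(x_0)=0$, so that $\partial D$ has a tangent plane at $x_0$. If $q|_D$ has a $C^{1,\alpha}$ extension near $x_0$ and the tangential part of $\nabla u^i(x_0)$ is nonzero, then $\partial D$ is $C^{1,\beta}$ near $x_0$.
\end{cor}

For example, the standing waves $\cos(kx\cdot d)$, $|d|=1$, and $\sin(k|x|)/|x|$ satisfy \eqref{eq:adm} at every point. They are therefore scattered by every Lipschitz corner, at every wave number.

The same argument gives a local uniqueness result for a single far-field measurement.

\begin{cor}\label{cor:unique}
Let $(D_1;q_1)$ and $(D_2;q_2)$ have the same far-field pattern for one incident wave, with total waves $u_1^t$ and $u_2^t$. Let $\mathcal G$ be the unbounded component of $\R^3\setminus(\overline{D_1}\cup\overline{D_2})$. If $x_0\in\partial\mathcal G\setminus\overline{D_2}$ is a Lipschitz corner of $(D_1;q_1)$, then $u^t_1(x_0)=0$ and $\nabla u^t_1(x_0)=0$.
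\end{cor}

\subsection{Medium scattering and invisibility}\label{subsec:invis}

The medium is invisible to $u^i$ if $u^\infty\equiv0$. By Rellich's lemma, $u^s$ then vanishes outside $D$, and \eqref{eq:sca} becomes
\begin{equation}\label{eq:invis}
\Delta u^s=F\chi_D,\qquad u^s=0\ \mbox{ outside }D,\qquad F=-k^2\big((q-1)u^i+qu^s\big).
\end{equation}
Locally, the real and imaginary parts of \eqref{eq:invis} have the form \eqref{eq:fb}.

If $u^i\neq0$ at a jump point, this is the no-sign obstacle problem, for which the following is known \cite{ALS,SS21}:
\begin{equation}\label{eq:classical}
\begin{gathered}
\mbox{if \eqref{eq:fb} holds with $0\in\partial G$, $f\in C^\alpha$ and $f(0)\ne0$,}\\
\mbox{then $\partial G$ is $C^1$ near $0$.}
\end{gathered}
\end{equation}
If $u^i$ has a simple zero, both the right-hand side and the solution may change sign in every neighborhood of the point, and that theory does not apply. This case is hard to avoid, since a real-valued incident wave vanishes somewhere in every ball of radius larger than $\pi/k$.

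\subsection{Connections to existing results and main contributions}

Bl\aa sten, P\"aiv\"arinta and Sylvester \cite{BPS} proved that a rectangular corner scatters every incident wave. Planar corners, edges and circular cones were treated in \cite{PSV,EH}, and shape determination from one far-field pattern in \cite{HSV,EH}. These works allow the wave to vanish to any order, but they prescribe the shape of the singularity.

Cakoni and Vogelius \cite{CV23} and Salo and Shahgholian \cite{SS21} used free boundary methods to treat general Lipschitz boundaries at points where $u^i\ne0$; see \cite{CV26} for a survey. The closest work to ours is \cite{SS25}, which allows $u^i$ to vanish. It proves optimal growth and homogeneity of blow-ups in every dimension and classifies the blow-ups in the plane. It concludes that singular points of convex or piecewise $C^1$ planar domains, and edge points in higher dimensions, always scatter.

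This paper adds the following.
\begin{enumerate}
\item[a)] At a simple zero in $\R^3$, all blow-ups on Lipschitz cones are classified. In particular, vertices are excluded.
\item[b)] An improvement of flatness is proved across the curve where the free boundary meets the zero set of $f$. It yields uniqueness of the blow-up and $C^{1,\beta}$ regularity.
\item[c)] For arbitrary Lipschitz corners in $\R^3$, the condition $u^i(x_0)\neq0$ is relaxed to \eqref{eq:adm}.
\end{enumerate}

For a), the derivatives of a homogeneous solution along $\Pi$ are Dirichlet eigenfunctions of the cross section of the cone. The remaining derivative supplies an extra test function on the whole sphere, which shows that they are \emph{second} eigenfunctions unless the cone is a wedge. Courant's theorem then restricts the cone. Derivatives of a clamped function were used as Dirichlet test functions by Payne \cite{Payne}, and nodal counts of such derivatives are familiar from Schiffer's problem \cite{Aviles}. Enlarging a Dirichlet test space by an exact solution is in the spirit of Filonov \cite{Filonov}.

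For b), the linearized problem has solutions that do not come from moving a half-space. We remove them by an estimate of order $3/2$ along the degenerate curve. It is proved by a scaling argument in the manner of Simon \cite{Simon}, with Theorem \ref{thm:global} as the nonlinear Liouville theorem.

Section \ref{sec:2} contains the proof of Theorem \ref{thm:global}, and Section \ref{sec:3} the improvement of flatness. Theorem \ref{thm:reg} and the corollaries are proved in Section \ref{sec:4}.

\section{The proof of Theorem \ref{thm:global}}\label{sec:2}

We use the following compactness throughout. If the boundaries of $L$-epigraphs $G_j$ meet a fixed compact set, then along a subsequence the coordinate frames converge and the graph functions converge locally uniformly. We write $G_j\to G$. If moreover $(u_j,G_j,f_j)$ are solutions with $u_j$ locally uniformly bounded and $f_j\to f$ locally uniformly, a subsequence of $u_j$ converges in $C^1_{\rm loc}$, and the limit $(u,G,f)$ is a solution.

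We begin with two auxiliary lemmas, both adapted from \cite[Sections 2 and 3.1]{SS25}. The second is a version of Weiss's monotonicity formula \cite{Weiss}.

\begin{lem}\label{lem:growth}
Let $(u,G,f)$ be a solution in $B_R(z)$ with $z\in\partial G$ and $|f|\le A_0+A_1|x-z|$. Then
\[
\|u\|_{B_r(z)}\le C\big((r/R)^4\|u\|_{B_R(z)}+A_0r^2+A_1r^3\big),\qquad 0<r\le R,
\]
where $C$ depends only on $L$.
\end{lem}

\begin{proof}
We claim that solutions in $B_1$ with $0\in\partial G$ satisfy
\[
\|u\|_{B_{1/2}}\le\tfrac1{16}\|u\|_{B_1}+C\|f\|_{B_1}.
\]
Otherwise there are solutions with $\|u_j\|_{B_1}=1$, $\|u_j\|_{B_{1/2}}>1/16$ and $f_j\to0$. A limit is harmonic, nonzero, and vanishes on an open set, which is impossible. Rescaling the claim and iterating it on dyadic radii proves the lemma.
\end{proof}

Put $u_r(x)=r^{-3}u(rx)$ and
\[
W(r,u)=\int_{B_1}\big(|\nabla u_r|^2+2x_1u_r\big)\,\mathrm dx-3\int_{\Sp}u_r^2\,\mathrm d\sigma .
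\]

\begin{lem}\label{lem:weiss}
Let $(u,G,f)$ be a solution in $B_1$ with $0\in\partial G$, and assume \eqref{eq:f}. Every sequence $r_j\to0$ has a subsequence along which $u_{r_j}\to U$ in $C^1_{\rm loc}$ and $r_j^{-1}G\to G_0$, where $(U,G_0,x_1)$ is a solution in $\R^3$ and $U$ is homogeneous of degree $3$.

If $f=x_1$, then $W(r,u)$ is nondecreasing in $r$, and it is constant only if $u$ is homogeneous of degree $3$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:growth}, the $u_r$ are bounded in $C^{1,\alpha}_{\rm loc}$. Since $r\partial_ru_r=x\cdot\nabla u_r-3u_r$ vanishes outside $r^{-1}G$, integration by parts gives
\[
\frac12\,\partial_rW(r,u)=r\int_{\Sp}(\partial_ru_r)^2\,\mathrm d\sigma+\int_{B_1}\big(x_1-r^{-1}f(rx)\big)\,\partial_ru_r\,\mathrm dx .
\]
This proves the last assertion. In general the last integral is $\mathcal O(r^{\alpha-1})$, so $W(0+,u)$ exists. Any limit $U$ therefore has $W(\cdot,U)\equiv W(0+,u)$ and is homogeneous.
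\end{proof}

Until the end of the proof of Proposition \ref{prop:cone}, let $(U,G,x_1)$ be a solution in $\R^3$ with $0\in\partial G$ and $U$ homogeneous of degree $3$. Since $G$ is the interior of the support of $\Delta U$, it is a cone. Set
\[
\Omega=G\cap\Sp,\qquad K=\Sp\setminus\overline\Omega\ne\emptyset .
\]

We write $G$ as a graph over $\Pi$. There is an open cone $\Sigma$ such that $\overline G+\Sigma\subset G$ and every line with direction in $\Sigma$ meets $\partial G$ exactly once. Choose $E\in\Sigma$ with $E_1\neq0$. After replacing $U$ by $-U(-x_1,x_2,x_3)$ if necessary, we may normalize $E_1=1$. Then
\begin{equation}\label{eq:graph}
G=\{\xi+tE:\ \xi\in\Pi,\ t>\varphi(\xi)\},
\end{equation}
where $\varphi$ is Lipschitz and positively homogeneous of degree one. Note that $t=x_1$ in \eqref{eq:graph}. The map sending $\xi+(\varphi(\xi)+\tau)E$ to $(\xi,\tau)/|(\xi,\tau)|$ is a homeomorphism of $\overline\Omega$ onto a closed hemisphere. Thus $\overline\Omega$ is a closed topological disk.

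For $a\in\R^3$ let $w_a=\partial_aU|_{\Sp}$. This function is continuous, belongs to $H^1(\Sp)$ and vanishes outside $\Omega$, so $w_a\in H^1_0(\Omega)$. Since $\partial_aU$ is homogeneous of degree two,
\begin{equation}\label{eq:wa}
(\Delta_{\Sp}+6)w_a=a_1\quad\mbox{in }\Omega .
\end{equation}

\begin{lem}\label{lem:count}
The Dirichlet Laplacian of $\Omega$ has at most three eigenvalues in $(0,6]$, counted with multiplicity.
\end{lem}

\begin{proof}
On $H^1(\Sp)$ consider the form
\[
\mathcal B(\zeta,\eta)=\int_{\Sp}(\nabla\zeta\cdot\nabla\eta-6\zeta\eta)\,\mathrm d\sigma .
\]
Let $w=w_{(1,0,0)}$ and $\psi=w-\frac16$. By \eqref{eq:wa}, $(\Delta_{\Sp}+6)\psi=0$ in $\Omega$. Hence
\begin{equation}\label{eq:orth}
\mathcal B(\psi,\zeta)=0\quad\mbox{for all }\zeta\in H^1_0(\Omega).
\end{equation}
The divergence theorem in $B_1$ gives $\frac15\int_{\Sp}w=\int_{\Sp}x_1U$. Testing $(\Delta_{\Sp}+12)U=x_1\chi_\Omega$ with $x_1$ gives $10\int_{\Sp}x_1U=\int_\Omega x_1^2$. Using \eqref{eq:orth} with $\zeta=w$, and $\int_{\Sp}x_1^2=4\pi/3$, we obtain
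\begin{equation}\label{eq:neg}
\mathcal B(\psi,\psi)=\mathcal B\big(\psi,-\tfrac16\big)=\int_{\Sp}\psi=\frac12\int_\Omega x_1^2-\frac{2\pi}3=-\frac12\int_Kx_1^2<0 .
\end{equation}

Suppose that there are four eigenvalues in $(0,6]$, and let $X\subset H^1_0(\Omega)$ be the span of four independent eigenfunctions belonging to them. Then $X\oplus\R\psi$ has dimension five. It contains a nonzero function $Y=\zeta+c\psi$, $\zeta\in X$, which is orthogonal in $L^2(\Sp)$ to $1,x_1,x_2,x_3$.

Expansion in spherical harmonics shows that $\mathcal B(Y,Y)\geq0$, with equality only if $Y$ is a spherical harmonic of degree two. By \eqref{eq:orth},
\[
\mathcal B(Y,Y)=\mathcal B(\zeta,\zeta)+c^2\mathcal B(\psi,\psi),\qquad \mathcal B(\zeta,\zeta)\le0 .
\]
So \eqref{eq:neg} forces $c=0$, and $Y$ is a nonzero spherical harmonic vanishing on the open set $K$. This is impossible.
\end{proof}

\begin{prop}\label{prop:cone}
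The cone $G$ is a half-space and $U=P_G$.
\end{prop}

\begin{proof}
It suffices to show that $G$ is a half-space, since $U-P_G$ is then harmonic in $\R^3$ and vanishes outside $G$. We distinguish two cases.

\medskip
\noindent\textbf{Case 1}: $\partial_aU\equiv0$ for some $a\in\Pi\setminus\{0\}$. Then $G$ is the product of $\R a$ and a planar sector $\{|\vartheta|<\theta/2\}$ with $0<\theta<2\pi$. In polar coordinates $x_1=r\cos(\vartheta-\vartheta_0)$ and $U=r^3g(\vartheta)$, where
\[
g''+9g=\cos(\vartheta-\vartheta_0),\qquad g=g'=0\ \mbox{ at }\vartheta=\pm\theta/2 .
\]
Testing with $\cos3\vartheta$ and $\sin3\vartheta$ yields
\[
\cos\vartheta_0\,\sin\theta\,(1+\cos\theta)=0,\qquad\sin\vartheta_0\,\sin\theta\,(1-\cos\theta)=0 .
\]
Hence $\sin\theta=0$, and $\theta=\pi$.

\medskip
\noindent\textbf{Case 2}: $\partial_aU\not\equiv0$ for all $a\in\Pi\setminus\{0\}$. We show that this case cannot occur. By \eqref{eq:wa}, the number $6$ is a Dirichlet eigenvalue of $\Omega$ of multiplicity at least two. The first eigenvalue is simple, so Lemma \ref{lem:count} gives
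\begin{equation}\label{eq:second}
\lambda_1(\Omega)<\lambda_2(\Omega)=\lambda_3(\Omega)=6 .
\end{equation}
By Courant's theorem \cite{Chavel}, each $w_a$ with $a\in\Pi\setminus\{0\}$ has at most two nodal domains. Put $\Phi=\varphi^2$.

\smallskip
\noindent\emph{Claim A. Let $a\in\Pi\setminus\{0\}$. There are no four points of differentiability of $\varphi$, lying on four distinct rays in cyclic order, at which $\partial_a\Phi$ has alternating strict signs.}

Let $\varphi$ be differentiable at $\xi$ with $\partial_a\Phi(\xi)\ne0$, and let $p=\xi+\varphi(\xi)E$. The inner normal $\nu$ at $p$ satisfies $E\cdot\nu>0$ and $a\cdot\nu=-(E\cdot\nu)\,\partial_a\varphi(\xi)$. By Lemma \ref{lem:growth}, the functions $r^{-2}U(p+rx)$ are precompact in $C^1_{\rm loc}$ as $r\to0$. Every limit has Laplacian $\varphi(\xi)\chi_{\{x\cdot\nu>0\}}$ and vanishes for $x\cdot\nu<0$, so it equals $\frac12\varphi(\xi)(x\cdot\nu)_+^2$. Therefore
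\[
\partial_aU(p+rE)=-\tfrac r2\,(E\cdot\nu)^2\,\partial_a\Phi(\xi)+o(r).
\]
Thus $p/|p|$ is the endpoint of an arc in $\Omega$ on which $w_a$ has the sign of $-\partial_a\Phi(\xi)$.

If the claim failed, $w_a$ would take both signs, and $\{w_a>0\}$ and $\{w_a<0\}$ would each be connected. We would obtain two disjoint paths in the disk $\overline\Omega$ joining interlaced pairs of boundary points. This contradicts the Jordan curve theorem and proves Claim A.

\smallskip
\noindent\emph{Claim B. The closed cone $N=\{\varphi=0\}$ has empty interior in $\Pi$.}

Otherwise $U-(x_1)_+^3/6$ is harmonic near an interior point of $N$ and vanishes there for $x_1<0$. By analyticity, $U=x_1^3/6$ in the connected set $G$. Then $\partial_aU\equiv0$ for $a\in\Pi$, contrary to our assumption. This proves Claim B.

\smallskip
By homogeneity, $\varphi$ is differentiable at almost every point of any line in $\Pi$ that misses the origin. By Claim B, $\Phi$ does not vanish identically on any segment of such a line. Let the line have direction $a$ and pass through $\xi\in N$. Since $\Phi\geq0$ is locally Lipschitz, there are arbitrarily small $\tau,\tau'>0$ with
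\begin{equation}\label{eq:signs}
\partial_a\Phi(\xi-\tau a)<0<\partial_a\Phi(\xi+\tau'a),
\end{equation}
both points being points of differentiability of $\varphi$. There are three possibilities for $N$.

\smallskip
(i) \emph{$N$ contains linearly independent vectors $\xi$ and $\xi'$.} Take $a=\xi'-\xi$ and apply \eqref{eq:signs} at $\xi$ and at $\xi'$. We find the signs $-,+,-,+$ in this order along a line missing the origin. This contradicts Claim A.

\smallskip
(ii) \emph{$N$ is a line $\R\xi$.} Let $\Pi^+$ be either component of $\Pi\setminus N$, and let $a\in\Pi^+$. Suppose that $\partial_a\Phi(\eta)<0$ at a point of differentiability $\eta\in\Pi^+$. By \eqref{eq:signs}, $\partial_a\Phi$ is positive at points of $\Pi^+$ arbitrarily close to $\xi$ and to $-\xi$. It is also negative at a point of the opposite half-plane. These three points and $\eta$ contradict Claim A.

Hence $\partial_a\Phi\ge0$ almost everywhere in $\Pi^+$, for every $a\in\Pi^+$. Letting $a\to\pm\xi$ gives $\partial_\xi\Phi=0$ in both half-planes. So $G$ is invariant under translations along $\xi$. For every $\tau$, the function $U(\cdot+\tau\xi)-U$ is then harmonic in $\R^3$ and vanishes outside $G$. Thus $\partial_\xi U\equiv0$, contrary to our assumption.

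\smallskip
(iii) \emph{$N$ is contained in a ray.} Then $\varphi$ has one strict sign off that ray. By \eqref{eq:graph}, one of the two domains $\Omega$ and $\Sp\cap\{x_1>0\}$ contains the other, and their difference has interior points. The second Dirichlet eigenvalue of a hemisphere is $6$, as is that of $\Omega$ by \eqref{eq:second}.

Choose a nonzero combination of the first two eigenfunctions of the smaller domain that is orthogonal to the first eigenfunction of the larger one. Its Rayleigh quotient is at most $6$. Its extension by zero is therefore an eigenfunction of the larger domain, and it vanishes on an open subset. This is impossible.

\smallskip
All three possibilities are excluded, so Case 2 does not occur.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:global}]
We first check that all $P_H$ with $0\in\partial H$ have the same energy. Integration by parts gives $W(1,P_H)=\int_{B_1}x_1P_H$. The function $P_H(x)-P_H(-x)$ is a homogeneous cubic polynomial with Laplacian $x_1$, so it differs from $x_1|x|^2/10$ by a harmonic cubic. Hence
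\[
W(1,P_H)=\frac1{20}\int_{B_1}x_1^2|x|^2\,\mathrm dx=:W_0 .
\]

Now let $U$ be as in the theorem. The function $W(r,U)$ is bounded and nondecreasing on $(0,\infty)$. Subsequential limits of $U_r$, as $r\to0$ and as $r\to\infty$, have constant energy and are therefore homogeneous. By Proposition \ref{prop:cone} they are half-space solutions. So $W(0+,U)=W(\infty,U)=W_0$, and $U$ is itself homogeneous. Proposition \ref{prop:cone} finishes the proof.
\end{proof}

\section{Improvement of flatness near transversal half-space solutions}\label{sec:3}

In this section we show that a solution close to a transversal half-space solution approaches one at a power rate. For $z\in\Pi$ we use the rescaling
\begin{equation}\label{eq:rescale}
u\mapsto r^{-3}u(z+r\,\cdot),\qquad f\mapsto r^{-1}f(z+r\,\cdot),
\end{equation}
which preserves the family of half-space solutions and their normals. We also set
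\[
\omega_u(z,r)=\inf_H\|u-P_H\|_{B_r(z)},
\]
where the infimum is over all half-spaces. Constants may depend on $L$, $\alpha$ and $\kappa$.

\begin{lem}\label{lem:flat}
Let $(u,G,f)$ be a solution in $B_1$, let $H$ be a half-space, and let $y\in\partial G\cap B_{1/2}$. Then
\[
\min\{\dist(y,\partial H),\tfrac12\}\le C\big(\|u-P_H\|_{B_1}^{1/3}+\|f-x_1\|_{B_1}\big).
\]
\end{lem}

\begin{proof}
Let $\tau$ be the left-hand side. The ball $B_\tau(y)$ lies on one side of $\partial H$. By the Lipschitz condition, it contains a ball of radius $c\tau$ that lies in $G\setminus H$ or in $H\setminus G$, and on which $|x_1|\ge c\tau$. If $\|f-x_1\|_{B_1}\le c\tau/2$, then on this ball $\Delta(u-P_H)$ has a fixed sign and modulus at least $c\tau/2$. Hence $\|u-P_H\|_{B_1}\ge c'\tau^3$.
\end{proof}

Let $H=\{x\cdot\nu>s\}$ be transversal. Denote by $\mathcal T_H$ the space of functions $h\chi_H$, where $h$ is a harmonic polynomial such that
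\[
h=0\quad\mbox{and}\quad\partial_\nu h=x_1\ell\quad\mbox{on }\partial H
\]
for some affine function $\ell$ on $\partial H$. The function $h$ is determined by $\ell$.

The map $(\nu,s)\mapsto P_H$ is $C^1$ for locally uniform convergence. By \eqref{eq:PH}, its derivative in a direction $(\dot\nu,\dot s)$, $\dot\nu\perp\nu$, is
\[
t_+(\dot\nu\cdot x-\dot s)(x_1-\nu_1t)-\tfrac13\dot\nu_1t_+^3 .
\]
This is the element of $\mathcal T_H$ with $\ell=\dot\nu\cdot x-\dot s$. Since $x_1\not\equiv0$ on $\partial H$, the derivative is an isomorphism onto $\mathcal T_H$.

\begin{lem}\label{lem:param}
{\rm(a)} For $\kappa>0$ there are $c,C>0$ with the following property. If $H$ is $\kappa$-transversal with $|s|\le1/2$, and $H'=\{x\cdot\nu'>s'\}$ satisfies $\|P_H-P_{H'}\|_{B_1}\le c$, then
\[
|\nu-\nu'|+|s-s'|\le C\|P_H-P_{H'}\|_{B_1}.
\]

{\rm(b)} Let $H_j\to H$ with $H$ transversal, and let $\varepsilon_j\to0+$. Suppose that $\|P_{H_j'}-P_{H_j}\|_B=\mathcal O(\varepsilon_j)$ on a ball $B$ centered on $\partial H\cap\Pi$. Then a subsequence of $(P_{H'_j}-P_{H_j})/\varepsilon_j$ converges locally uniformly in $\R^3$ to an element of $\mathcal T_H$. Conversely, every element of $\mathcal T_H$ is such a limit for suitable $H'_j$.
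\end{lem}

\begin{proof}
Suppose that (a) fails along $H_j\to H$ and $H'_j$. Taking Laplacians shows that $x_1\chi_{H_j'}\to x_1\chi_H$ as distributions in $B_1$, so $H_j'\to H$. Divide $P_{H'_j}-P_{H_j}$ by the distance between the parameters. A subsequence converges to a nonzero element of $\mathcal T_H$ that vanishes in $B_1$, which is absurd. Part (b) follows from (a), rescaled to $B$, and the formula for the derivative.
\end{proof}

Away from $\Pi$ a solution has the expected sign. The proof uses the classical blow-up argument for the infimum of a pure second derivative; see \cite{PSU}.

\begin{lem}\label{lem:sign}
Let $(u_j,G_j,f_j)$ be solutions in a ball $B$, with $f_j\to x_1$ and $u_j\to P_H$ uniformly. Let $p\in\partial H\cap B$ with $p_1\ne0$. Then $p_1u_j\ge0$ in a fixed neighborhood of $p$ for all large $j$.
\end{lem}

\begin{proof}
Taking Laplacians shows that $\partial G_j$ meets $B$ for large $j$, and that every limit of $G_j$ agrees with $H$ in $B$. If the lemma fails, then along a subsequence there are $y_j\to p$ with $p_1u_j(y_j)<0$. Thus $y_j\in G_j$. Let $z_j\in\partial G_j$ be nearest to $y_j$, so that $d_j=|y_j-z_j|\to0$.

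By Lemma \ref{lem:growth}, $|u_j|\le C\dist(\cdot,\partial G_j)^2$ near $p$. So a subsequence of $u_j(z_j+d_jx)/(p_1d_j^2)$ converges to a solution $(V,G',1)$ in $\R^3$. This limit satisfies $|V|\le C\dist(\cdot,\partial G')^2$, and $V\le0$ at some point of $G'$. We show that in fact $V>0$ in $G'$.

Let $E$ be the vertical direction of the epigraph $G'$. By interior estimates, $m=\inf_{G'}\partial_E^2V$ is finite. Suppose that $m<0$, and rescale in the same way along a minimizing sequence. We obtain a solution $(V',G'',1)$ in $\R^3$, with the same vertical direction, such that the harmonic function $\partial_E^2V'$ attains its minimum $m$ inside $G''$. Then $\partial_E^2V'\equiv m$ in $G''$. Integrating upward from $\partial G''$ gives $V'\le0$ in $\R^3$. The subharmonic function $V'$ thus attains its maximum and is constant, contradicting $\Delta V'=\chi_{G''}$.

Hence $m\geq0$. It follows that $\partial_EV$ is nonnegative, harmonic and not identically zero in $G'$. So $\partial_EV>0$, and $V>0$ in $G'$.
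\end{proof}

We can now identify the linearized problem.

\begin{lem}\label{lem:lin}
Let $H_j\to H$, where $H$ is transversal with normal $\nu$ and $0\in\partial H$. Put $\Lambda=\partial H\cap\Pi$. Let $(u_j,G_j,f_j)$ be solutions in $B_R$, and suppose that $\varepsilon_j\to0+$ and
\[
\|u_j-P_{H_j}\|_{B_R}=\mathcal O(\varepsilon_j),\qquad\|f_j-x_1\|_{B_R}=o(\varepsilon_j).
\]
\begin{itemize}
\item[(a)] A subsequence of $v_j=(u_j-P_{H_j})/\varepsilon_j$ converges locally uniformly in $B_R\setminus\Lambda$ to $v=h\chi_H$, where $h$ is harmonic in $B_R$ and odd with respect to $\partial H$.
\item[(b)] Suppose also that $\omega_{u_j}(z,\rho)\le A\varepsilon_j\rho^{3/2}$ whenever $z\in\partial G_j\cap\Pi$, $\rho\le1/8$ and $B_\rho(z)\subset B_R$. Then the convergence is locally uniform in $B_R$, and $\partial_\nu h=0$ on $\Lambda\cap B_R$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Every limit of $G_j$ agrees with $H$ in $B_R$. Hence $\Delta v_j\to0$ uniformly on compact subsets of $B_R\cap H$, and eventually $v_j=0$ on each compact subset of $B_R\setminus\overline H$. So a subsequence converges locally uniformly off $\partial H$. The limit $v$ is bounded, harmonic in $H$, and zero on the other side.

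Let $p\in(\partial H\cap B_R)\setminus\Lambda$. We assume $p_1>0$; the other case follows by changing signs. In a fixed neighborhood of $p$ we have $x_1>0$, $P_{H_j}\geq0$ and, by Lemma \ref{lem:sign}, $u_j\ge0$. A point there with $v_j>0$ lies in $G_j$, and at such a point
\[
\Delta(u_j-P_{H_j})=f_j-x_1\chi_{H_j}\ge-|f_j-x_1|.
\]
A point with $v_j<0$ lies in $H_j$, and at such a point
\[
\Delta(P_{H_j}-u_j)=x_1-f_j\chi_{G_j}\ge-|f_j-x_1|.
\]
By Kato's inequality, $\Delta|v_j|\ge-o(1)$ near $p$.

For each $\eta>0$ and large $j$, $v_j$ vanishes near $p$ where $x\cdot\nu\le-\eta$. Compare $|v_j|$ with the solution of $\Delta b=-1$ in a half-ball based on $\{x\cdot\nu=-\eta\}$, with $b=0$ on the base and $b=\sup|v_j|$ on the curved part. This gives $|v_j|\le C(x\cdot\nu+\eta)_+$ in a smaller neighborhood of $p$, with $C$ independent of $\eta$. So the convergence is uniform near $p$, and $v$ vanishes continuously on $\partial H\setminus\Lambda$. The odd reflection $h$ of $v$ is bounded and harmonic off the line $\Lambda$, which is removable.

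(b) Let $y\in\Lambda\cap B_R$. The function $x_1$ changes sign along a short segment of $\partial H$ through $y$. Lifting this segment to the graphs $\partial G_j$, we find $z_j\in\partial G_j\cap\Pi$ with $z_j\to y$. Fix a small $\rho$ and choose $H_j'$ with $\|u_j-P_{H_j'}\|_{B_\rho(z_j)}\le2A\varepsilon_j\rho^{3/2}$. By Lemma \ref{lem:param}(b), every subsequence has a further subsequence for which some $T=h_T\chi_H\in\mathcal T_H$ satisfies
\[
\limsup_j\|v_j-T\|_{B_{\rho/2}(y)}\le2A\rho^{3/2},\qquad\mbox{hence}\qquad\|v-T\|_{B_{\rho/2}(y)}\le2A\rho^{3/2}.
\]
Thus $\limsup_j\|v_j-v\|_{B_{\rho/2}(y)}\le4A\rho^{3/2}$. As $\rho$ is arbitrary, the convergence is locally uniform in $B_R$.

Finally, $h-h_T$ is odd and harmonic, and $\partial_\nu h_T(y)=0$ because $y_1=0$. The interior gradient estimate gives $|\partial_\nu h(y)|\le CA\rho^{1/2}$. Let $\rho\to0$.
\end{proof}

The next proposition supplies the hypothesis of Lemma \ref{lem:lin}(b). This is where Theorem \ref{thm:global} is used.

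\begin{prop}\label{prop:edge}
For $\kappa>0$ there are $\varepsilon_0,A>0$ with the following property. Let $(u,G,f)$ be a solution in $B_1$ with $0\in\partial G$. Let $H$ be $\kappa$-transversal, let $0<\varepsilon\le\varepsilon_0$, and suppose that
\[
\|u-P_H\|_{B_1}\le\varepsilon,\qquad\|f-x_1\|_{B_1}\le\varepsilon .
\]
Then $\omega_u(z,r)\le A\varepsilon r^{3/2}$ for all $z\in\partial G\cap\Pi\cap B_{1/2}$ and $0<r\le1/8$.
\end{prop}

\begin{proof}
For small $\varepsilon_0$, Lemma \ref{lem:flat} gives $\dist(0,\partial H)\le1/2$, so $\|u\|_{B_1}\le C$. Let $Z=\partial G\cap\Pi\cap B_{3/4}$ and $d(z)=\frac34-|z|$. By Lemma \ref{lem:growth},
\begin{equation}\label{eq:apriori}
\omega_u(z,r)\le\|u\|_{B_r(z)}\le C(r^3+\varepsilon r^2),\qquad z\in Z,\quad r\le d(z)/2 .
\end{equation}
Therefore
\[
S=\sup\big\{(d(z)/r)^{3/2}\omega_u(z,r):\ z\in Z,\ 0<r\le d(z)/2\big\}
\]
is finite. It suffices to prove $S\le C\varepsilon$.

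Suppose instead that there are data with $\varepsilon_j\to0$ and $S_j/\varepsilon_j\to\infty$. Choose $z_j$ and $r_j$ so that, with $d_j=d(z_j)$ and $M_j=\omega_{u_j}(z_j,r_j)$,
\begin{equation}\label{eq:max}
(d_j/r_j)^{3/2}M_j\ge S_j/2 .
\end{equation}
Since $M_j\le\varepsilon_j$, we have $d_j/r_j\to\infty$. Let $(\tilde u_j,\tilde G_j,\tilde f_j)$ be the rescaling \eqref{eq:rescale} at $(z_j,r_j)$, and put
\[
\mu_j=M_j/r_j^3=\omega_{\tilde u_j}(0,1),\qquad\delta_j=\varepsilon_j/r_j\geq\|\tilde f_j-x_1\| .
\]
We reach a contradiction in three steps.

\medskip
\noindent\textbf{Step 1}: the nonlinear limit. By \eqref{eq:max},
\[
\delta_j/\mu_j=\varepsilon_jr_j^2/M_j\le2(\varepsilon_j/S_j)\,r_j^{1/2}d_j^{3/2}\to0 .
\]
By \eqref{eq:apriori}, $\mu_j\le C(1+\delta_j)$. So $\mu_j$ is bounded and $\delta_j\to0$. Again by \eqref{eq:apriori}, a subsequence of $\tilde u_j$ converges locally uniformly to a solution satisfying the hypotheses of Theorem \ref{thm:global}. The limit is therefore $P_{H_\infty}$ for a half-space with $0\in\partial H_\infty$. In particular $\mu_j\to0$.

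\medskip
\noindent\textbf{Step 2}: $H_\infty$ is transversal. Fix a large $j$ and consider the radii $\rho_i=2^{-i-1}d_j$ with $i\geq0$ and $\rho_i\ge r_j$. Choose half-spaces $H^{(i)}$ with
\[
\|u_j-P_{H^{(i)}}\|_{B_{\rho_i}(z_j)}\le2S_j(\rho_i/d_j)^{3/2}\le4\mu_j(r_j/\rho_i)^{3/2}\rho_i^3 .
\]
Since $\varepsilon_j/S_j\to0$, we may take $H^{(0)}=H_j$. At each of these scales the rescaled right-hand side differs from $x_1$ by at most $\delta_j$. Lemma \ref{lem:flat} thus gives $\dist(z_j,\partial H^{(i)})\le\rho_i/4$.

As long as $H^{(i)}$ is $\kappa/2$-transversal, Lemma \ref{lem:param}(a) in $B_{\rho_{i+1}}(z_j)$ shows that the normals of $H^{(i)}$ and $H^{(i+1)}$ differ by at most $C\mu_j(r_j/\rho_i)^{3/2}$. These bounds sum to $\mathcal O(\mu_j)$. By induction, all $H^{(i)}$ are $\kappa/2$-transversal. The last one converges to $H_\infty$ after rescaling, so $H_\infty$ is transversal.

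\medskip
\noindent\textbf{Step 3}: the linear limit. Fix $R\ge1$. By \eqref{eq:max} and $d_j/r_j\to\infty$, for large $j$ we have
\begin{align}
\omega_{\tilde u_j}(0,R)&\le2\mu_jR^{3/2},\label{eq:large}\\
\omega_{\tilde u_j}(z,\rho)&\le6\mu_j\rho^{3/2}\qquad\mbox{for }z\in\partial\tilde G_j\cap\Pi\cap B_R,\ \rho\le1 .\label{eq:small}
\end{align}
Choose $\tilde H_j$ with $\|\tilde u_j-P_{\tilde H_j}\|_{B_1}\le2\mu_j$. Then $\tilde H_j\to H_\infty$. By \eqref{eq:large} and Lemma \ref{lem:param}, the functions $v_j=(\tilde u_j-P_{\tilde H_j})/\mu_j$ are bounded on each ball.

Apply Lemma \ref{lem:lin}, using \eqref{eq:small}, and take a diagonal subsequence. Then $v_j\to v=h\chi_{H_\infty}$ locally uniformly in $\R^3$, where $h$ is entire, harmonic and odd, with $\partial_\nu h(0)=0$. By \eqref{eq:large} and Lemma \ref{lem:param}(b), for each $R\geq1$ there is $T_R\in\mathcal T_{H_\infty}$ with $\|v-T_R\|_{B_R}\le3R^{3/2}$.

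Let $\ell_R$ be the affine function attached to $T_R$. The function $\partial_\nu h-x_1\ell_R$ on $\partial H_\infty$ vanishes at $0$. By the interior estimate for second derivatives of harmonic functions, its gradient is $\mathcal O(R^{-1/2})$ in $B_{R/2}$. So $x_1\ell_R\to\partial_\nu h$ locally uniformly on $\partial H_\infty$ as $R\to\infty$. It follows that $\partial_\nu h=x_1\ell$ with $\ell$ affine, that is, $v\in\mathcal T_{H_\infty}$.

By Lemma \ref{lem:param}(b), there are half-spaces $H_j'$ with $\|\tilde u_j-P_{H_j'}\|_{B_1}=o(\mu_j)$. This contradicts $\omega_{\tilde u_j}(0,1)=\mu_j$.
\end{proof}

\begin{prop}\label{prop:decay}
For $\kappa>0$ there are $\varepsilon_1,C>0$ with the following property. Let $(u,G,f)$ be a solution in $B_1$ with $0\in\partial G$. Let $H$ be $2\kappa$-transversal, let $0<\varepsilon\le\varepsilon_1$, and suppose that
\[
\|u-P_H\|_{B_1}\le\varepsilon,\qquad|f-x_1|\le\varepsilon|x|^{1+\alpha}.
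\]
Then there is a $\kappa$-transversal half-space $H_*$ with $0\in\partial H_*$ such that
\[
|u-P_{H_*}|\le C\varepsilon|x|^{3+\alpha}\quad\mbox{in }B_1 .
\]
\end{prop}

\begin{proof}
\textbf{Step 1}: one improvement. There is an absolute constant $C_0$ such that any harmonic $h$ with $\|h\|_{B_{1/2}}\le1$ satisfies $|h-h_3|\le C_0|x|^4$ in $B_{1/4}$, where $h_3$ is its Taylor polynomial of degree three at $0$. Fix $\rho<1/4$ with $C_0\rho^4\le\frac12\rho^{3+\alpha}$.

We claim that there is $\delta\in(0,1)$ such that the following holds. If $(u,G,f)$ is a solution in $B_1$ with $0\in\partial G$, if $H$ is $\kappa$-transversal, and if
\[
\|u-P_H\|_{B_1}\le\eta,\qquad\|f-x_1\|_{B_1}\le\delta\eta,\qquad0<\eta\le\delta,
\]
then $\|u-P_{H'}\|_{B_\rho}\le\rho^{3+\alpha}\eta$ for some half-space $H'$.

Suppose that this fails for a sequence $\delta_j\to0$. By Lemma \ref{lem:flat}, we may assume that $H_j\to H$ with $H$ transversal and $0\in\partial H$. By Proposition \ref{prop:edge}, both parts of Lemma \ref{lem:lin} apply in $B_{1/2}$. So $(u_j-P_{H_j})/\eta_j\to h\chi_H$ uniformly in $B_{1/4}$, where $\|h\|_{B_{1/2}}\le1$ and $\partial_\nu h=0$ on $\Lambda$.

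The polynomial $h_3$ is harmonic and vanishes on $\partial H$. Its normal derivative on $\partial H$ has degree at most two and vanishes on the line $\Lambda$, so it equals $x_1\ell$ with $\ell$ affine. Hence $h_3\chi_H\in\mathcal T_H$. Lemma \ref{lem:param}(b) gives half-spaces $H_j'$ with
\[
\|u_j-P_{H'_j}\|_{B_\rho}\le(C_0\rho^4+o(1))\eta_j ,
\]
a contradiction.

\medskip
\noindent\textbf{Step 2}: iteration. Put $\eta_i=\rho^{i\alpha}\varepsilon/\delta$ and $H_0=H$. At scale $\rho^i$, the rescaled right-hand side differs from $x_1$ by at most $\delta\eta_i$. As long as $H_i$ is $\kappa$-transversal, Step 1 produces the next member of a sequence $H_i=\{x\cdot\nu^{(i)}>s_i\}$ with
\[
\|u-P_{H_i}\|_{B_{\rho^i}}\le\rho^{3i}\eta_i .
\]
For small $\varepsilon_1$, Lemma \ref{lem:flat} gives $|s_i|\le\frac12\rho^{i+1}$. Lemma \ref{lem:param}(a) in $B_{\rho^{i+1}}$ then gives
\[
|\nu^{(i+1)}-\nu^{(i)}|+\rho^{-i}|s_{i+1}-s_i|\le C\varepsilon\rho^{i\alpha}.
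\]
The total change of the normal is $\mathcal O(\varepsilon)$. So all $H_i$ are $\kappa$-transversal if $\varepsilon_1$ is small, and the construction never stops.

Let $\nu^*=\lim\nu^{(i)}$. Since $s_i\to0$, we obtain $|\nu^{(i)}-\nu^*|+\rho^{-i}|s_i|\le C\varepsilon\rho^{i\alpha}$. The conclusion follows with $H_*=\{x\cdot\nu^*>0\}$.
\end{proof}

We also need the corresponding statement at points where $f\ne0$. It is a pointwise form of the classical regularity theory; see \cite{PSU}.

\begin{prop}\label{prop:nondeg}
There are $\varepsilon_2,C>0$ with the following property. Let $(u,G,f)$ be a solution in $B_1$ with $0\in\partial G$. Suppose that $0<\varepsilon\le\varepsilon_2$, $|\nu|=1$, and
\[
\|u-\tfrac12(x\cdot\nu-s)_+^2\|_{B_1}\le\varepsilon,\qquad|f-1|\le\varepsilon|x|^\alpha .
\]
Then there is a unit vector $\nu^*$ such that $|y\cdot\nu^*|\le C\varepsilon^{1/2}|y|^{1+\alpha/2}$ for all $y\in\partial G\cap B_{1/2}$.
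\end{prop}

\begin{proof}
Repeat the arguments above with $1$ in place of $x_1$, with $\frac12t_+^2$ in place of $P_H$, and with quadratic rescaling. No transversality is required. In Lemma \ref{lem:flat} the bound becomes $C\|u-\frac12t_+^2\|^{1/2}$, provided that $|f-1|\le1/2$. The elements of $\mathcal T_H$ now have an arbitrary affine normal derivative on $\partial H$.

Lemma \ref{lem:sign} holds at every point of $\partial H$, so Lemma \ref{lem:lin}(a) holds with $\Lambda=\emptyset$. Proposition \ref{prop:edge} is therefore not needed. The Taylor polynomial of $h$ of degree two always defines an element of $\mathcal T_H$. The proof of Proposition \ref{prop:decay} thus gives $|u-\frac12(x\cdot\nu^*)_+^2|\le C\varepsilon|x|^{2+\alpha}$. The modified Lemma \ref{lem:flat}, applied at each scale, gives the assertion.
\end{proof}

\section{The proofs of Theorem \ref{thm:reg} and Corollaries \ref{cor:scatter}--\ref{cor:unique}}\label{sec:4}

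\begin{proof}[The proof of Theorem \ref{thm:reg}]
\textbf{Part 1}: the blow-up. By Lemma \ref{lem:weiss} and Proposition \ref{prop:cone}, every subsequential limit of $(u_r,r^{-1}G)$ as $r\to0$ has the form $(P_H,H)$ with $0\in\partial H$.

If one such $H$ is transversal, then Proposition \ref{prop:decay} applies to $u_r$ for some small $r$. The limit is then unique, and $|u-P_H|\le C|x|^{3+\alpha}$.

Otherwise every such $H$ is $\{x_1>0\}$ or $\{x_1<0\}$. All the sets $r^{-1}G$ contain one fixed open cone, so only one of these two half-spaces can occur. The limit is again unique.

In both cases the rescaled graph functions converge locally uniformly to a linear function. This is differentiability at $0$. We have proved (a) and the first assertion of (b).

\medskip
\noindent\textbf{Part 2}: the zeros of $f$ on $\partial G$. Assume now that $H$ is transversal and $f\in C^{1,\alpha}$. Let $Z_f=\partial G\cap\{f=0\}$, and for $z\in Z_f$ put $\ell_z(x)=\nabla f(z)\cdot(x-z)$. Then $|f-\ell_z|\le C|x-z|^{1+\alpha}$.

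Fix a small $r_0$. Rescale $u$ at $(z,r_0)$, rotate $\nabla f(z)$ to the first axis by a rotation close to the identity, and divide by $|\nabla f(z)|$. The result tends uniformly to $u_{r_0}$ as $z\to0$. So Proposition \ref{prop:decay} applies, with a fixed $\kappa$, at all $z\in Z_f$ near $0$.

We obtain unit vectors $\nu_z$, at a uniformly positive angle from $\pm\nabla f(z)$, such that with $t_z=(x-z)\cdot\nu_z$,
\begin{equation}\label{eq:Pz}
\Big|u-(t_z)_+^2\Big(\frac{\ell_z}2-\frac{(\nabla f(z)\cdot\nu_z)\,t_z}3\Big)\Big|\le C|x-z|^{3+\alpha}\quad\mbox{in }B_{r_0}(z).
\end{equation}
Applying Lemma \ref{lem:flat} at each scale gives, for $y\in\partial G$ near $0$,
\begin{equation}\label{eq:flatz}
|t_z(y)|\le C|y-z|^{1+\alpha/3}.
\end{equation}

\medskip
\noindent\textbf{Part 3}: the other boundary points. Let $y\in\partial G\setminus Z_f$ be close to $0$. Let $z\in Z_f$ be nearest to $y$, and put $d=|y-z|\le|y|$. We claim that
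\begin{equation}\label{eq:fy}
|f(y)|\ge cd .
\end{equation}
Otherwise take $y_j\to0$ with $f(y_j)/d_j\to0$, and rescale at $(z_j,d_j)$. By \eqref{eq:Pz}, a subsequence of the rescaled domains converges to a transversal half-space $H'$ with $0\in\partial H'$. The rescaled right-hand sides converge to $x_1$. The rescaled points $y_j$ therefore converge to a point of $\partial H'\cap\Pi$.

As in the proof of Lemma \ref{lem:lin}(b), the intermediate value theorem shows that this point is also a limit of rescaled points of $Z_f$. But those points are at distance at least $1$ from the rescaled $y_j$. This proves \eqref{eq:fy}.

Put $\gamma=\alpha/4$ and $r=d^{1+\gamma}$, and set
\[
\hat u(x)=\frac{u(y+rx)}{f(y)r^2},\qquad\hat f(x)=\frac{f(y+rx)}{f(y)} .
\]
By \eqref{eq:fy}, $|\hat f-1|\le Cd^\gamma|x|$. By \eqref{eq:flatz}, $|t_z(y)|\le r$ for small $d$. On $B_r(y)$ we thus have $|t_z|\le2r$ and $\ell_z=f(y)+\mathcal O(r)$. Hence \eqref{eq:Pz} gives
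\[
\big\|\hat u-\tfrac12\big(x\cdot\nu_z+t_z(y)/r\big)_+^2\big\|_{B_1}\le C(d^\gamma+d^{\alpha-2\gamma})\le Cd^\gamma .
\]
So Proposition \ref{prop:nondeg} applies to $\hat u$ with $\varepsilon=Cd^\gamma$.

\medskip
\noindent\textbf{Part 4}: conclusion. Let $y\in\partial G$ be near $0$ and let $\varrho$ be small. We show that $\partial G\cap B_\varrho(y)$ lies within $C\varrho^{1+\beta}$ of a plane. For $y\in Z_f$ this follows from \eqref{eq:flatz}. Otherwise we use the notation of Part 3.

If $\varrho\le r/2$, Proposition \ref{prop:nondeg} gives the bound
\[
C\varrho\,\big(d^\gamma(\varrho/r)^\alpha\big)^{1/2}\le C\varrho^{1+\frac{\gamma}{2(1+\gamma)}} .
\]
If $\varrho>r/2$, then $d\le C\varrho^{1/(1+\gamma)}$, and \eqref{eq:flatz} gives the bound
\[
C(d+\varrho)^{1+\alpha/3}\le C\varrho^{1+\frac{\alpha}{12+3\alpha}} .
\]
Both exponents are at least $1+\beta$.

Since $\partial G$ is an $L$-Lipschitz graph, these planes are graphs of affine functions with bounded slopes when $\varrho$ is small. So on each small disk of radius $\varrho$ near $0$, the graph function is within $C\varrho^{1+\beta}$ of an affine function. By Campanato's criterion it is of class $C^{1,\beta}$.
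\end{proof}

\begin{proof}[The proof of Corollary \ref{cor:scatter}]
Assume that $u^\infty\equiv0$, and translate so that $x_0=0$. Then \eqref{eq:invis} holds near $0$, where in $F$ we replace $q$ by its H\"older extension from $D$. The function $u^s$ is $C^{1,\alpha}$, and it vanishes at $0$ together with its gradient. So $u^s=\mathcal O(|x|^{1+\alpha})$.

If $u^i(0)\ne0$, then $F\in C^\alpha$ and $F(0)\neq0$. Applying \eqref{eq:classical} to the real or the imaginary part shows that $\partial D$ is differentiable at $0$.

If $u^i(0)=0$, then
\[
F(x)=b\cdot x+\mathcal O(|x|^{1+\alpha}),\qquad b=-k^2(q(0)-1)\nabla u^i(0)\in\mathbb C^3\setminus\{0\}.
\]
One of $\Re b$ and $\Im b$ is nonzero. After a rotation, a dilation and multiplication by a constant, the corresponding part of $u^s$ satisfies the hypotheses of Theorem \ref{thm:reg}. So $\partial D$ is differentiable at $0$. This proves the first assertion.

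Under the additional hypotheses, $F\in C^{1,\alpha}$, and one of $\Re b$ and $\Im b$ has a nonzero tangential component. Theorem \ref{thm:reg}(b), applied to the corresponding part of $u^s$, proves the second assertion.
\end{proof}

\begin{proof}[The proof of Corollary \ref{cor:unique}]
By Rellich's lemma, $w=u^t_1-u^t_2$ vanishes in $\mathcal G$. Choose a small coordinate cylinder $\mathcal N$ around $x_0$, disjoint from $\overline{D_2}$, such that $\mathcal N\setminus\overline{D_1}$ is connected. This set meets $\mathcal G$, so it is contained in $\mathcal G$. In $\mathcal N$ we therefore have
\[
\Delta w=-k^2\big((q_1-1)u^t_2+q_1w\big)\chi_{D_1},\qquad w=0\ \mbox{ outside }D_1,
\]
and $u_2^t$ is analytic there.

This is \eqref{eq:invis} with $u_2^t$ in place of $u^i$, and the proof of Corollary \ref{cor:scatter} used \eqref{eq:invis} only near $x_0$. Since $x_0$ is a Lipschitz corner, $u_2^t$ and $\nabla u^t_2$ vanish at $x_0$. So do $w$ and $\nabla w$, and hence $u^t_1$ and $\nabla u^t_1$.
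\end{proof}

\end{document}
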